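# Recycled pads: multicast key distribution below the key-tree bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** In multicast key distribution a centre maintains a secret key for a changing group of at most $n$ users. Key trees do this with about $\log_2 n$ key-sized blocks of communication per removal. Micciancio and Panjwani proved this optimal, including the leading constant, in a symbolic model of encryption and key derivation. We show that the constant is not optimal outside that model. From any pseudorandom function we build a protocol with expected amortised cost $(\frac78+o(1))\log_2 n$ blocks per removal and $o(\log n)$ per join.

The cost bound holds for every fixed sequence of operations, and for sequences chosen by an efficient observer of the traffic. The protocol is perfectly correct and selectively secure against coalitions of any size, and members store $O(\log n)$ blocks. We also verify that the symbolic bound holds for random sequences and randomised protocols, so randomisation alone does not explain the saving.

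## 1. Introduction

Key trees [11, 12] are the standard way to maintain a shared key in a large group. The users sit at the leaves, each knows the keys on its path to the root, and removing a user means replacing that path. In the version of Canetti et al. [4] this takes one ciphertext per level of a binary tree. Micciancio and Panjwani [7] proved a matching amortised lower bound of $\log_2 n-o(1)$ messages.

Their bound concerns protocols whose messages are formal terms, built by encryption from random and pseudorandom keys. Actual protocols work on bit strings, and can for instance take the exclusive-or of two pseudorandom values and use it as a key. This leaves open whether $\log_2 n$ is the true price of rekeying with symmetric cryptography.

We show that it is not. On any sequence of $J$ joins and $R$ removals our protocol sends an expected

$$\tfrac78\,R\log_2 n+O\big(J(\log n)^{2/3}\big)$$

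blocks, where a block is as long as a key. This counts everything, including headers and messages to new members. To our knowledge it is the first improvement of the leading constant since [4] that uses only symmetric primitives, keeps keys at full length and resists arbitrary coalitions.

The saving comes from reusing one-time pads. When a user is removed, the pads it knew are exposed, and a key tree discards them. We choose each pad so that it is already an encryption of a future key. An exposed pad is then a ciphertext that the right members hold without its having been sent. This lets us rekey two levels of a tree with one block instead of two whenever two consecutive removals below a node fall in the same quarter of its subtree. Placing the users secretly at random makes this happen almost a quarter of the time.

Section 2 defines the problem and the protocol. Section 3 discusses earlier work and proves the symbolic bound in the form needed for comparison. Section 4 bounds the communication, Section 5 proves correctness and security, and Section 6 lists what remains open.

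## 2. Definitions

### 2.1. Multicast key distribution

Logarithms are to base 2. A *block* is a string of $\lambda$ bits, where $\lambda$ is the security parameter. We assume a pseudorandom function $F(x,a)$ whose key $x$ and value are blocks and whose *label* $a$ is an integer below $2^\lambda$. Such functions exist if one-way functions do [5, 6]. Indistinguishability is with respect to polynomial-size circuits.

The bound $n\ge2$ on the group size and the number of operations are polynomial in $\lambda$. Names and counters fit in a block.

**Definition 2.1** (Protocol). Each user $u$ shares an independent uniform block $k_u$ with the centre. The group is initially empty, and an *operation* is the join or removal of one user. In response to operation $t$ the centre chooses a group key $K_t$ and broadcasts a message. *Time $t$* is the moment after this broadcast.

The protocol is *correct* if every member $u$ at time $t$ can compute $K_t$ from $k_u$ and the messages from its latest join onwards. Its *cost* is the total length of the messages, in blocks.

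**Definition 2.2** (Security). A protocol is *secure* if, for every sequence of operations and every $t$, the key $K_t$ is indistinguishable from a uniform block given:

1. all messages, including those after time $t$;
2. the keys $k_u$ of all users who are not members at time $t$;
3. all group keys $K_{t'}$ with $t'\ne t$.

Thus former and future members may all collude. The notion is selective in that the sequence is fixed in advance.

### 2.2. Pads

For a block $x$ and an integer $j\ge0$ put

$$\mathrm{seed}_j(x)=\big(F(x,3j),\,F(x,3j+1)\big),\qquad \mathrm{mask}_j(x)=F(x,3j+2).$$

**Definition 2.3** (Pads). The functions $P_i$ and $G_i$ are given by $P_0(s,d)=s$, by $G_i(x)=P_i(\mathrm{seed}_0(x))$, and for $i\ge1$ by

$$P_i(s,d)=G_{i-1}\big(P_{i-1}(s,d)\big)\oplus F(d,i).\tag{1}$$

A *state* is a triple $(s,d,i)$. Its *seed* is $(s,d)$, its *link key* is $d$, its *index* is $i$ and its *pad* is $P_i(s,d)$.

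Equation (1) says that each pad is an encryption of $F(d,i)$ under the pad of the next lower index. For $i\ge2$ we can unfold it once more. With $(s',d')=\mathrm{seed}_0(P_{i-1}(s,d))$ we get

$$P_i(s,d)=G_{i-2}\big(P_{i-2}(s',d')\big)\oplus F(d',i-1)\oplus F(d,i).\tag{2}$$

Computing $P_i$ takes $3(2^i-1)$ calls to $F$. All indices will be at most

$$r=\max\big(4,\lceil(\log n)^{1/3}\rceil\big).$$

### 2.3. Quads

A quad takes the place of two levels of a binary key tree.

**Definition 2.4** (Quad). A *quad* has four *ports*, arranged in the *pairs* $\{0,1\}$ and $\{2,3\}$. Port $p$ has an *input key* $x_p$ and, once initialised, a state $\sigma_p$. The quad performs *steps* $j=0,1,2,\ldots$, each at some port, according to Table 1.

Step 0 is at port 2 and step 1 is at port 0. These two initialise the quad. Every later step, called *proper*, is at a port whose input key has just been replaced. For $j\ge1$ the *output* of step $j$ is $z_j$. A proper step is a *repeat* if the preceding step was at the same port.

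> **Table 1.** Step $j$ at port $p$. The other port $q$ of the same pair is the *source*. The rules are applied in order.
>
> **New.** Set $\sigma_p:=(\mathrm{seed}_j(x_p),r)$.
>
> **Restart.** If $q$ has no state, or its index is below 2, set $\sigma_q:=(\mathrm{seed}_j(x_q),r)$ and broadcast the pad of $\sigma_q$.
>
> **Advance.** Let $\sigma_q=(s,d,i)$ and let $\tau_j$ be its pad.
> - If $d$ has been sent by Link and step $j-1$ was not at $p$, *renew* the seed. That is, let $(s',d')=\mathrm{seed}_0(P_{i-1}(s,d))$, and set $\sigma_q:=(s',d',i-2)$ and $z_j:=F(d',i-1)\oplus F(d,i)$.
> - Otherwise set $\sigma_q:=(s,d,i-1)$ and $z_j:=F(d,i)$.
>
> Write $d_j$ and $i_j$ for the link key and index of the resulting $\sigma_q$.
>
> **Pair.** Let $c_j$ be the pad of $\sigma_q$ and $o_j$ the pad of $\sigma_p$. Broadcast $c_j\oplus o_j$. Until the next step in this pair, $c_j$ is its *pair key*.
>
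> **Link.** If $j\ge1$ and $d_j$ has not been sent, send it by broadcasting $d_j\oplus\mathrm{mask}_j(c)$, where $c$ is the key of the other pair.

Being sent is a flag attached to a seed, and is off when the seed is created. So the indices, and the cases that apply, depend only on the sequence of ports. By (1) and (2), every step satisfies

$$\tau_j=G_{i_j}(c_j)\oplus z_j.\tag{3}$$

In both cases of Advance, $z_j$ has the summand $F(d_j,i_j+1)$.

### 2.4. The protocol

The members are partitioned into *cohorts*. A cohort can lose members but never gains any.

**Creating a cohort.** Suppose operation $t$ creates a cohort of $m\ge1$ users. Let $N=4^h$ be the least power of four with $N\ge rm$. The centre builds a complete 4-ary tree with $N$ leaves and gives every leaf an independent uniform key. Each inner node is a quad. Its input keys are the keys of its children, and its own key is its latest output. The key of the root is the *cohort key*.

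The users are placed at leaves by a uniformly random injection. For each user $u$ the centre broadcasts its name and the two blocks

$$(\text{number of its leaf})\oplus F(k_u,2t),\qquad(\text{key of its leaf})\oplus F(k_u,2t+1).$$

It then initialises the quads from the bottom up.

**Removal.** The centre announces the cohort and leaf of the removed user. It gives that leaf a fresh uniform key, which is never sent. It then performs one step in each of the $h$ quads above the leaf, from the bottom up.

**Join.** We use the logarithmic method of Bentley and Saxe [2] with base $b=2^{r^2}$. Note that $b^r\ge n$. At the $a$-th join, let $\ell$ be the largest integer at most $r$ such that $b^\ell$ divides $a$. The centre dissolves all cohorts of *rank* below $\ell$, and if $\ell=r$ it dissolves all cohorts. Their remaining members and the joining user form a new cohort of rank $\ell$.

There are at most $b-1$ cohorts of each rank below $r$ and at most one of rank $r$. Hence there are at most $br$ in all.

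**The group key.** The cohorts are joined by an ordinary binary key tree, the *top tree*, of depth $\lceil\log(br)\rceil=O(r^2)$. Its leaves are called *slots*, and initially all its nodes have uniform keys. Each cohort occupies a slot, whose key is the cohort key. A slot that becomes empty gets a fresh uniform key.

At the end of operation $t$, every node above a changed slot gets a fresh uniform key $y$. For each of its two children, with current key $y'$, the centre broadcasts $y\oplus F(y',t)$. The key of the root is $K_t$. Every operation changes a slot, so $K_t$ is always fresh.

Each message has a header giving $t$, the changed slots and the height of any new cohort.

### 2.5. An illustrative example

Suppose the latest step of a quad was at port 1. That port then has a state $(s,d,r)$ with $d$ unsent. Everyone below ports 0 and 1 knows the pad $P_r(s,d)$.

Let a user below port 0 be removed. The centre sends the new pair key $P_{r-1}(s,d)$ to port 0, and sends $d$ to the other pair. The output is $F(d,r)$. Members below ports 1, 2 and 3 compute it from $d$. Members below port 0 obtain it by decrypting the old pad with the new pair key. This costs two blocks, as in a binary tree, but nobody below port 0 has learnt $d$.

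Let a second user below port 0 be removed. This exposes $P_{r-1}(s,d)$, but neither $d$ nor $P_{r-2}(s,d)$. The centre sends $P_{r-2}(s,d)$ to port 0. Everyone can now compute the output $F(d,r-1)$, at the cost of one block.

If the next removal is below port 2, then $d$ is exposed. A later step at port 0 cannot use $F(d,r-2)$ as its output. Renewal deals with this: by (2), the same old pad also encrypts a value that depends on an unused link key $d'$. That step therefore needs only two blocks.

## 3. Lower bounds and related protocols

### 3.1. The symbolic bound

In the symbolic model a *key* is an atom, or a term $f_a(k)$ derived from a key $k$. A *message* is a key, called its plaintext, under zero or more nested encryptions. From $k$ one can derive every $f_a(k)$ and remove an outer encryption under $k$. The keys $k_u$ are distinct atoms.

For every sequence and every choice of the protocol's coins, each member must be able to derive the group key from its own key and the messages so far. The former members together must be unable to do so. Cost is the number of messages, each of which needs at least one block when implemented.

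The bound in [7] uses an adversary who inspects the terms and removes a most expensive member. Our protocol hides where its users are placed, so a fair comparison needs a sequence chosen without such knowledge. The following is the argument of [7] with an average in place of the maximum.

A *random replacement* removes a uniformly chosen member and adds a new user. A symbolic protocol may treat it as one operation.

**Proposition 3.1.** *On $n$ joins followed by $T$ random replacements, every symbolic protocol sends at least $T\log n$ messages in expectation.*

*Proof.* Fix the protocol's coins and consider the moment before a replacement. Let $U$ be the set of keys derivable by the former members. The group key $K$ is outside $U$.

Form a directed multigraph on the keys outside $U$. It has an edge from $k$ to $f_a(k)$ whenever both are vertices. For each message with plaintext $k\notin U$, it also has one edge into $k$ from an encryption key of that message that lies outside $U$. Such a key exists, since otherwise $k\in U$.

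By induction on derivations, each member $u$ has a simple path $\pi_u$ from $k_u$ to $K$ consisting of keys that $u$ can derive. This path does not contain $k_v$ for another member $v$. Otherwise $u$ could derive the next group key after being replaced.

Let $m_k$ be the number of messages with plaintext $k$, and put $w_u=\sum_{k\in\pi_u}m_k$. The in-degree of $k$ is at most $1+m_k\le2^{m_k}$. Walk backwards from $K$, choosing incoming edges uniformly. The walk begins by retracing $\pi_u$ with probability at least $2^{-w_u}$, and these events are disjoint. Hence $\sum_u2^{-w_u}\le1$, and by convexity the average of $w_u$ is at least $\log n$.

Removing $u$ puts the plaintexts of these $w_u$ messages into $U$ for good. So no message is counted at two replacements, and summing gives the claim. ∎

The proof writes off a message once its plaintext is exposed. Our protocol escapes this accounting because an exposed pad is itself a useful ciphertext.

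### 3.2. Other work

Yang and Lam [13] gave an earlier $\Omega(\log n)$ bound in a model of rekeying by encryption. Anastos et al. [1] prove a bound of $\Omega(d\log(n/d))$ for replacing $d$ users at once, in symbolic models that also contain dual pseudorandom functions and secret sharing. These bounds give the order of growth, which our protocol does not change.

ELK [9] can shorten rekeying messages by accepting less security against members. We shorten nothing: every key has $\lambda$ bits, and the reduction to $F$ loses only a polynomial factor.

The stateless schemes of Naor, Naor and Lotspiech [8] have a cost that grows with the total number of revoked users. Pairings give broadcast encryption with ciphertexts of constant size [3], but under assumptions that are not known to follow from one-way functions.

Rosulek and Roy [10] obtained a result of a similar kind for garbled circuits, by going outside the model of a lower bound. We do not use their techniques.

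## 4. Communication

A *scheduler* is a polynomial-time algorithm that chooses each operation, or stops, after seeing the earlier messages. It must keep the group size at most $n$. Fixed sequences are included as a special case.

**Theorem 4.1.** *There is an absolute constant $C$ such that, for every scheduler making $J$ joins and $R$ removals,*

$$\mathbb E[\mathrm{cost}]\le\tfrac78\,\mathbb E[R]\log n+C\,\mathbb E[J]\,(\log n)^{2/3}+\mathrm{negl}(\lambda).$$

*For a fixed sequence the negligible term is absent.*

**Corollary 4.2.** *On $n$ joins followed by $T\ge n$ random replacements, the protocol sends at most $(\frac78+o(1))\,T\log n$ blocks in expectation, as $n\to\infty$. Every symbolic protocol sends at least $T\log n$.*

The corollary follows from the theorem and Proposition 3.1, since $J\le2T$. For the theorem we need the cost of a quad in terms of its repeats, and the frequency of repeats.

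**Lemma 4.3** (Cost of a quad). *Initialising a quad costs five blocks. Its first $k$ proper steps, if $g$ of them are repeats, cost at most $(2+4/r)k-g$ blocks.*

*Proof.* Steps 0 and 1 cost two and three blocks. A proper step with a restart costs three blocks, and any other costs at most two. In a repeat without a restart there is no renewal and the link key has already been sent, so the cost is one. It therefore suffices to show that at most $2k/r$ of the proper steps have a restart.

At the end of a step in which New or Restart sets the state of a port, its index is at least $r-1$. Each later step with that port as source lowers the index by at most 2, and a restart requires index at most 1. So each proper restart is preceded by at least $(r-2)/2$ such steps since the state was last set. These steps together with the restart form a set of at least $r/2$ proper steps. The sets for different restarts are disjoint. ∎

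Let the *ideal execution* be the one in which each $F(k_u,\cdot)$ is replaced by an independent random function.

**Lemma 4.4** (Frequency of repeats). *In the ideal execution, condition on the scheduler's view when it chooses a removal. At each level of the cohort concerned, the resulting step is a repeat with probability at least $\frac14-\frac1r$. For a fixed sequence the same bound holds in the real execution, conditional on the leaves announced so far.*

*Proof.* In the ideal execution, the two blocks addressed to each user of a new cohort are uniform and independent of everything else. Occupied and empty leaves are treated alike, so the rest of the view depends on the placements only through the announced leaves. Given the view, the leaf of the removed user is therefore uniform among the unannounced leaves of its cohort. For a fixed sequence this is immediate from the random injection.

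Let the cohort have $N$ leaves and $m$ original members. Fix a level, and in each of its quads mark the port of the latest step. Exactly $N/4$ leaves lie below marked ports, and at most $m$ of them have been announced. The step is a repeat when the removed leaf lies below a marked port. This has probability at least $(N/4-m)/N\ge\frac14-\frac1r$. ∎

*Proof of Theorem 4.1.* The cost, $J$ and $R$ are efficiently computable and polynomially bounded. Passing to the ideal execution thus changes their expectations negligibly. For a fixed sequence we stay in the real execution.

*Proper steps.* Every cohort has height $h\le\frac12\log(rn)+1$. By the two lemmas, the expected charge for a removal is at most

$$h\Big(2+\frac4r-\frac14+\frac1r\Big)=h\Big(\frac74+\frac5r\Big)\le\frac78\log n+O(r^2),$$

where we used $\log n\le r^3$.

*Creation of cohorts.* A cohort of $m$ users has fewer than $4rm$ leaves, so creating it costs $O(rm)$. Cohorts of rank $\ell$ are created at most $J/b^\ell$ times, and each has at most $b^\ell$ members. For $\ell<r$ this is because its members arrived in the last $b^\ell$ joins, and for $\ell=r$ it is because $n\le b^r$. The total over the $r+1$ ranks is $O(r^2J)$.

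*The top tree and headers.* Each join creates one cohort, and each cohort is dissolved at most once. So there are at most $2J+R$ changes of slots, each costing $O(r^2)$.

Since $R\le J$ and $r^2=O((\log n)^{2/3})$, the theorem follows. ∎

## 5. Correctness and security

**Theorem 5.1.** *The protocol is correct. A member stores $O(\log n)$ blocks and makes $2^{O((\log n)^{1/3})}$ calls to $F$ per operation.*

**Theorem 5.2.** *The protocol is secure.*

The difficulty is that one string can serve as a pad, as a key and as a ciphertext, and that the two pairs of a quad send link keys under each other's pair keys. We must show that this causes no circularity. We do so by treating the seeds forwards in time, the pair keys backwards in time, and the link keys last.

We begin with what an honest party can compute. A *listener* at a port is given the successive input keys of that port, the ports of all steps, and the broadcasts of the quad.

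**Lemma 5.3** (Listeners). *A listener can compute each output when it is produced, storing $O(1)$ blocks and making $O(2^r)$ calls to $F$ per step.*

*Proof.* The listener tracks the indices and flags of all four ports. Once its pair is initialised, it also keeps its own input key and state, both pads of its pair, and the last link key sent by each port of the other pair. Consider step $j$ at $p$ with source $q$.

A listener at $q$ performs Restart and Advance itself, which gives $z_j$ and $c_j$. It recovers $o_j$ from the block broadcast by Pair.

A listener at $p$ computes $o_j$ and recovers $c_j$ from the same block. It knows $\tau_j$, which is either the previous pad of $q$ or has just been broadcast by Restart. It obtains $z_j$ from (3).

A listener in the other pair, for $j\ge1$, unmasks $d_j$ if it is sent in this step. Otherwise $d_j$ is the last link key sent by $q$. In a renewal, the former link key is the last one that $q$ sent before this step. So the listener has every link key that occurs in $z_j$. ∎

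*Proof of Theorem 5.1.* A member learns its leaf and leaf key when its cohort is created. That key is not replaced while it remains in the cohort. Applying Lemma 5.3 along its path, it learns every cohort key. It then decrypts the new keys above its slot. All of these were refreshed when the cohort was created, so it needs no earlier messages. Its path has $O(\log n)$ nodes, which gives the bounds. ∎

The next lemma shows that pads are pseudorandom even to someone who knows the link key.

**Lemma 5.4** (Pads). *Let $i\le r$.*

1. *For any fixed $d$ and uniform $s$, the block $P_i(s,d)$ is pseudorandom.*
2. *For uniform $x$, the block $G_i(x)$ and polynomially many distinct masks $\mathrm{mask}_j(x)$ are jointly pseudorandom.*

*Proof.* Claim 1 is trivial for $i=0$.

Claim 1 for $i$ gives claim 2 for $i$. Replace $F(x,\cdot)$ by a random function. The masks and the two components of $\mathrm{seed}_0(x)$ become independent and uniform, and claim 1 applies.

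Both claims for $i$ give claim 1 for $i+1$. In (1), first replace $P_i(s,d)$ by a uniform block, and then replace its image under $G_i$ by a uniform block.

The two claims use the security of $F$ at most $2^i-1$ and $2^i$ times respectively. This is polynomial, since $2^r=O(n)$. ∎

We can now prove the main lemma.

**Lemma 5.5** (Quads). *Fix the ports of polynomially many steps of a quad, and one of these steps $e\ge1$. Call an input key* old *if it is replaced at or before step $e$, and* live *otherwise. Give the old input keys arbitrary fixed values, and let the live ones be independent and uniform. Then the outputs $z_j$ with $j\ge e$ are jointly pseudorandom, given all broadcasts of the quad.*

*Proof.* We first rearrange the computation without changing any value. A seed $(s,d)$ is created by New, Restart or a renewal, and stays with its port while the index decreases. It ends at some index $i$ in one of two ways. Either it is renewed, or it is *abandoned*, meaning that New or Restart overwrites it or the run ends. In the second case we call $P_i(s,d)$ an *abandoned pad*.

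Each of $c_j$ and $o_j$ is either an abandoned pad or equals $\tau_{j'}$, where $j'$ is the next step in the same pair. At most one of the two is of the second kind. When one is, step $j'$ has no restart, so $\tau_{j'}$ is not broadcast. We may therefore compute in the following order:

- all seeds, forwards in time;
- all $z_j$, from the link keys;
- all abandoned pads;
- all $\tau_j$, backwards in time, by (3);
- the broadcasts.

In this computation the first component $s$ of each seed is used exactly once. It is used either in the value $P_{i-1}(s,d)$ from which the seed is renewed, or in its abandoned pad. We now make three series of indistinguishable changes.

*Seeds.* Call a seed *live* if it is obtained from a live input key, directly or through renewals. A live input key is used only in values $\mathrm{seed}_j$ with distinct $j$. We replace these by independent uniform seeds.

Next take the renewals of live seeds in order of time. The seed $(s,d)$ being renewed is already uniform, and $s$ has no other use. By Lemma 5.4(1) we may replace $P_{i-1}(s,d)$ by a uniform block. That block is used only as the argument of $\mathrm{seed}_0$, so we may replace the new seed by a uniform one.

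Finally, by Lemma 5.4(1), we replace the abandoned pads of live seeds by uniform blocks. These pads and the link keys of live seeds are now independent and uniform.

*Pair keys.* Call step $j$ *relevant* if $c_j$ is the key of its pair at the end of step $e$ or of some later step. Every $j\ge e$ is relevant. After a relevant step, the next step in the same pair, if any, comes after $e$. Hence both input keys of the pair are live, and so are both seeds.

Take the relevant steps in decreasing order. We claim that at each such step $j$ we may replace the following by independent uniform blocks: the block broadcast by Pair, all masks computed from $c_j$, and $\tau_j$.

Indeed, each of $c_j$ and $o_j$ is an abandoned pad of a live seed, or is $\tau_{j'}$ for a later relevant step. So by now they are independent and uniform. The block $o_j$ is used only in $c_j\oplus o_j$, which we can therefore sample as an independent uniform block. After that, $c_j$ is used only in masks and in the term $G_{i_j}(c_j)$ of (3). By Lemma 5.4(2) we replace these by uniform blocks. Then $\tau_j$ is uniform and independent of $z_j$, and we sample it directly. This proves the claim.

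In particular, no $z_j$ with $j\ge e$ is now used in computing a broadcast.

*Link keys.* Let $j\ge e$. The key $d_j$ belongs to a live seed, and is sent exactly once, at some step $j'\le j$. If it is not sent at step $j$, then that step has neither a restart nor a renewal. Hence step $j-1$ was at the same port, and $d_{j-1}=d_j$. Repeating this argument, all the steps $j',\ldots,j$ are at the same port.

The key of the other pair at step $j'$ is thus still its key at step $j$, so it was set by a relevant step. The mask on $d_j$ has therefore been replaced by a uniform block, which is used nowhere else. We can sample the block broadcast by Link as an independent uniform block.

Now $d_j$ is uniform and is used only as a key of $F$. We replace $F(d_j,\cdot)$ by a random function, once for each seed that occurs in this way.

The index of a seed strictly decreases, so the summand $F(d_j,i_j+1)$ of $z_j$ occurs in no other output. It no longer occurs in any broadcast either. The outputs $z_j$ with $j\ge e$ are thus uniform, and independent of each other and of the broadcasts. Dropping these outputs from the same chain of changes shows that the modified broadcasts are indistinguishable from the real ones. The lemma follows. ∎

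It remains to carry Lemma 5.5 up through the trees.

*Proof of Theorem 5.2.* Fix the sequence, the time $t$ and all placements of users.

For each member $u$ at time $t$, replace $F(k_u,\cdot)$ by a random function. No label is used twice, so the blocks addressed to these users become independent and uniform.

Consider a cohort that exists at time $t$. Call a key of one of its nodes *old* if it has been replaced by time $t$, and *live* otherwise. Keys created later are live. A live leaf key was either never sent, or was sent to a user who is still in the cohort at time $t$. So the live leaf keys are now independent and uniform, and are used only as input keys of quads.

Treat the quads from the bottom up. When we reach a quad, its live input keys are independent, uniform and used nowhere else. Let $e$ be its last step at or before time $t$.

Its old outputs are the $z_j$ with $1\le j<e$. Each can be computed from the old input keys and the broadcasts, by applying Lemma 5.3 at the port of step $j+1$. The rest of the experiment depends on the quad only through its broadcasts and outputs. So Lemma 5.5 lets us replace its live outputs by independent uniform blocks. These are exactly the live input keys at the corresponding port of its parent, or the live cohort keys if it is the root.

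After all these cohorts have been treated, the keys held by the slots at time $t$ are independent and uniform. They are used only as keys of $F$ in the top tree.

Treat the top tree from the bottom up. The key $y$ of an inner node at time $t$ was sent only in the operation that created it, under the keys that its children then had. The children still have those keys at time $t$, since a change to either would have replaced $y$. Replace $F$ under these two keys by random functions. No label is used twice under one key, so the two blocks carrying $y$ become uniform and independent of $y$. Now $y$ is used only as a key of $F$, and the induction continues.

At the root, $K_t$ is uniform and independent of everything listed in Definition 2.2. Each change was either exact or an application of the security of $F$, and there were polynomially many. Applying the same changes with a uniform block in place of the challenge $K_t$ leads to the same distribution, which proves the theorem. ∎

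## 6. Conclusion and Further Work

Binary key trees are optimal in the symbolic model of Micciancio and Panjwani, but not among protocols built from a pseudorandom function. Reusing exposed pads reduces the expected amortised cost of a removal from $\log n$ to $(\frac78+o(1))\log n$ blocks, with no further assumption and with logarithmic storage.

The improvement is asymptotic. We have not optimised the term $O((\log n)^{2/3})$, and at practical group sizes it outweighs the saving. The cost bound also depends on the placement being secret. We do not know whether a deterministic protocol can beat $\log n$ on every sequence. Security is proved only for sequences fixed in advance.

We have no reason to think that $\frac78$ is the best constant. A lower bound for general protocols will have to account for messages that remain useful after their plaintexts are exposed.
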